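\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\DRev}{\textnormal{\textsc{DRev}}}
\newcommand{\MonRev}{\textnormal{\textsc{MonRev}}}
\newcommand{\MonDRev}{\textnormal{\textsc{MonDRev}}}
\newcommand{\URev}{\textnormal{\textsc{URev}}}
\newcommand{\UDRev}{\textnormal{\textsc{UDRev}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Nonmonotonicity of Deterministic Revenue\\ for Independent Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
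\maketitle

\begin{abstract}
When two independent goods are sold to an additive buyer by a deterministic
mechanism, the optimal revenue can only go up as the buyer's values go up.
Babaioff, Nisan, and Rubinstein (2018) proved this by showing that
\emph{monotonic} mechanisms suffice, and asked whether they suffice for more
goods as well. We show that they do not. There are three independent goods for
which raising the values lowers the optimal revenue by a factor of at least
$447/445$, whether or not lotteries are allowed. Moreover, for every $k\geq 3$
the deterministic revenue is nonmonotonic even for $k$ \emph{independent and
identically distributed} goods. The reason is that one additional independent
good lets an additive buyer simulate a unit-demand buyer.
\end{abstract}

\tableofcontents

\section{Introduction}

A seller has $k$ goods and faces one buyer, whose value for a set of goods is
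the sum of her values for its members. The values are drawn independently from
distributions that the seller knows, and he wants to maximize his expected
revenue. For one good a posted price is optimal (Myerson 1981), and so a buyer
with stochastically higher values yields at least as much revenue. For several
goods the optimum may involve lotteries (Thanassoulis 2004; Manelli and Vincent
2007; Daskalakis, Deckelbaum, and Tzamos 2017), and higher values may yield
\emph{less} revenue, already for two independent and identically distributed
(i.i.d.) goods (Hart and Reny 2015).

One might attribute this last phenomenon to the lotteries. Call a mechanism
\emph{monotonic} if the buyer's payment is nondecreasing in her values.
Deterministic mechanisms whose prices are symmetric, or submodular, are
monotonic (Hart and Reny 2015; see Bikhchandani and Mishra 2022 for further
sufficient conditions). Babaioff, Nisan, and Rubinstein (2018) proved that for
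\emph{two} independent goods submodular prices attain the optimal deterministic
revenue, which is therefore monotonic in the distributions. For three goods they
found that neither submodularity nor symmetry survives, and they asked whether
monotonicity does (their Open Question 5.4): with more than two independent
goods, can the revenue of every deterministic mechanism be obtained by a
monotonic one?

The answer is negative, as the following example shows.

\begin{example}\label{ex:main}\normalfont
\emph{Three independent goods.} The valuations $X=(X_1,X_2,X_3)$ and
$Y=(Y_1,Y_2,Y_3)$ have independent coordinates, distributed as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
 & \text{values} & \text{probabilities}\\ \hline
X_1,\ Y_1 & 8,\ 24 & 2/3,\ 1/3\\
X_2 & 2,\ 18 & 3/4,\ 1/4\\
Y_2 & 2,\ 3,\ 18 & 1/2,\ 1/4,\ 1/4\\
X_3,\ Y_3 & 0,\ 6,\ 22 & 1/2,\ 1/4,\ 1/4
\end{array}
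\]
Thus $Y$ is obtained from $X$ by sometimes raising the value of good $2$ from
$2$ to $3$. Offer three bundles, at the prices
\begin{equation}\label{eq:menu}
p(\{1,2\})=26,\qquad p(\{1,3\})=30,\qquad p(\{1,2,3\})=48.
\end{equation}
At the valuation $(24,2,6)$ the buyer is willing to buy $\{1,3\}$ and pay $30$.
At the higher valuation $(24,3,6)$ she strictly prefers $\{1,2\}$, and pays only
$26$.
\end{example}

Once the buyer is set on getting good $1$, what remains of (\ref{eq:menu}) has
the shape of the two-good nonmonotonic menu of Hart and Reny (2015). The point of
the example is that the seller cannot recover the loss by changing the
mechanism: the menu (\ref{eq:menu}) is optimal for $Y$ among all mechanisms,
lotteries included. Write $\Rev$, $\DRev$, and $\MonRev$ for the optimal revenue
from all, from deterministic, and from monotonic mechanisms. We get (see Theorem
\ref{th:three} in Section \ref{s:three}):

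\begin{quote}
$\bullet$ \textbf{Result A.} \emph{For every $k\geq 3$ there are valuations
$X\leq Y$, each consisting of $k$ independent goods, such that}
\[
\MonRev(X)\leq \Rev(Y)=\DRev(Y)\leq \frac{445}{447}\cdot\DRev(X).
\]
\end{quote}

\noindent So even randomized monotonic mechanisms may fall short of the best
deterministic one.

Result A also bears on the size of the drop in revenue, which was studied by
Rubinstein and Weinberg (2015). For correlated goods they showed that the ratio
$\Rev(X)/\Rev(Y)$ may be infinite. For independent goods they observed that it is
at most $6$, by the approximation theorem of Babaioff, Immorlica, Lucier, and
Weinberg (2014),\footnote{See Huang (2026) for recent work on the constant in
that theorem.} whereas the i.i.d.\ example of Hart and Reny (2015) gives about
$1+1/7{,}000{,}000$. We know of no larger published ratio for independent goods.
Example \ref{ex:main} gives more than $1+1/223$.

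Behind the example is a general construction. A \emph{unit-demand} buyer, who
gets at most one good, may be drawn away from an expensive good when her value
for a cheap one rises. An additive buyer has no such constraint, but the seller
may find it optimal to impose one on her, in order to protect the high price of
the large bundles. Write $\URev$ and $\UDRev$ for the optimal revenue and the
optimal deterministic revenue from a unit-demand buyer. We have (see Theorem
\ref{th:sim} in Section \ref{s:sim}):

\begin{quote}
$\bullet$ \textbf{Result B.} \emph{For every $n$ and $\delta>0$ there are a
constant $c$ and a transformation of valuations $Z$ in $[0,1]^n$ into valuations
$X$ of $n+1$ goods, which preserves independence and stochastic dominance, such
that, up to an error of $\delta$,}
\[
\Rev(X)= c+\tfrac12\URev(Z)\quad\text{\emph{and}}\quad
\DRev(X)= c+\tfrac12\UDRev(Z).
\]
\end{quote}

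In these constructions the goods play different roles. For i.i.d.\ goods there is
a further obstacle: since symmetric deterministic mechanisms are monotonic, the
seller must strictly prefer to treat identical goods differently. Nevertheless
(see Theorem \ref{th:iid} in Section \ref{s:iid}):

\begin{quote}
$\bullet$ \textbf{Result C.} \emph{For every $k\geq 3$ there are valuations
$X\leq Y$, each consisting of $k$ i.i.d.\ goods, such that}
\[
\DRev(Y)<\DRev(X).
\]
\end{quote}

\noindent Together with the theorem of Babaioff, Nisan, and Rubinstein (2018),
this shows that the deterministic revenue from $k$ independent goods, or from $k$
i.i.d.\ goods, is monotonic if and only if $k\leq 2$.

Section \ref{s:prelim} sets up the model and three elementary tools. Results A,
B, and C are proved in Sections \ref{s:three}, \ref{s:sim}, and \ref{s:iid},
which can be read independently of one another. Section \ref{s:open} collects
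the questions that we leave unanswered.

\section{Preliminaries}\label{s:prelim}

\subsection{The Model}

Let $K=\{1,\dots,k\}$ be the set of goods. A \emph{random valuation} is a random
vector $X$ in $\mathbb{R}_+^k$; all random valuations in this paper have finite
support. A \emph{mechanism} $\mu=(q,s)$ assigns to each $x\in\mathbb{R}_+^k$ an
allocation $q(x)\in[0,1]^k$ and a payment\footnote{Negative payments do not
increase the optimal revenue; see Hart and Nisan (2017, Proposition 6).}
$s(x)\geq 0$, in such a way that the buyer's payoff $b(x):=q(x)\cdot x-s(x)$
satisfies
\[
\text{(IR)}\quad b(x)\geq 0,\qquad\qquad
\text{(IC)}\quad b(x)\geq b(y)+q(y)\cdot(x-y)
\]
for all $x$ and $y$. These are the individual rationality and incentive
compatibility conditions. The revenue of $\mu$ is $R(\mu;X):=\E[s(X)]$, and
$\Rev(X)$ is its supremum over all mechanisms. The mechanism is
\emph{deterministic} if $q(x)\in\{0,1\}^k$ for all $x$, and $\DRev(X)$ is the
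supremum over these.

A finite \emph{menu} of allocations and prices, which always includes getting
nothing for free, defines a mechanism: the buyer picks an entry of maximal
payoff, and among those an entry of maximal price. Thus $\DRev(X)$ is the
supremum of the revenue over the menus $p:2^K\to[0,\infty]$ with
$p(\emptyset)=0$. We may take $p$ to be nondecreasing, because replacing $p(S)$
by $\min_{T\supseteq S}p(T)$ changes no payment.

\subsection{Monotonicity and Dominance}

A mechanism is \emph{monotonic} if $x\leq y$ implies $s(x)\leq s(y)$. Let
$\MonRev(X)$ be the supremum of the revenue over monotonic mechanisms, and
$\MonDRev(X)$ the supremum over those that are also deterministic. We write
$X\leq Y$ if the two random valuations can be coupled so that the inequality
holds coordinatewise. When each of them has independent coordinates, this says
that $Y_i$ first-order stochastically dominates $X_i$ for every $i$.

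We bound the monotonic revenue by passing to a dominating valuation, as Ben
Moshe, Hart, and Nisan (2022) do for correlated goods.

\begin{lemma}\label{l:dom}
If $X\leq Y$ then $\MonRev(X)\leq\Rev(Y)$ and $\MonDRev(X)\leq\DRev(Y)$.
\end{lemma}

\begin{proof}
A monotonic mechanism has $\E[s(X)]\leq\E[s(Y)]$.
\end{proof}

\subsection{Upper Bounds from Flows}

The next lemma is weak linear programming duality, in the form used by Cai,
Devanur, and Weinberg (2016). Let $Y$ take each value $y$ in a finite set $T$
with probability $w(y)/\bar w$, where $\bar w=\sum_{y\in T}w(y)$. A \emph{flow}
is a function $\lambda:T\times T\to\mathbb{R}_+$. Put
\[
\mathrm{in}(y):=\sum_x\lambda(x,y),\quad
\mathrm{out}(y):=\sum_x\lambda(y,x),\quad
\varphi(y):=w(y)\,y-\sum_x\lambda(x,y)\,(x-y).
\]

\begin{lemma}\label{l:flow}
If $\mathrm{out}(y)\leq w(y)+\mathrm{in}(y)$ for every $y\in T$, then
\[
\Rev(Y)\leq\frac{1}{\bar w}\sum_{y\in T}\sum_{i=1}^k\max\{\varphi_i(y),0\}.
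\]
\end{lemma}

\begin{proof}
For any mechanism, IR and then IC give
\[
\sum_y w(y)b(y)\geq\sum_{x,y}\lambda(x,y)\bigl(b(x)-b(y)\bigr)
\geq\sum_{x,y}\lambda(x,y)\,q(y)\cdot(x-y).
\]
Hence $\sum_y w(y)s(y)\leq\sum_y q(y)\cdot\varphi(y)$, and
$q(y)\in[0,1]^k$.
\end{proof}

\subsection{Unit Demand}

Let $Z$ be a random valuation in $[0,1]^n$. A \emph{unit-demand mechanism} is a
mechanism on the domain $[0,1]^n$ with $\sum_i q_i(z)\leq 1$ for all $z$. Let
$\URev(Z)$ be the supremum of the revenue over these mechanisms, and $\UDRev(Z)$
the supremum over the deterministic ones. Both are at most $1$.

A deterministic unit-demand menu is a vector $r\in\mathbb{R}_+^n$ of prices, one
for each good. For $z\in\mathbb{R}_+^n$ let $t(z;r)$ be the resulting payment:
the buyer takes a good $j$ that maximizes $z_j-r_j$, or nothing if this maximum
is negative, and breaks ties toward the higher price. When the values are
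integers, integer prices suffice (cf.\ Chen, Diakonikolas, Paparas, Sun, and
Yannakakis 2014). We need this in the following form.

\begin{lemma}\label{l:round}
For $\xi\in[0,1)$ put $r^\xi_j:=\lfloor r_j+\xi\rfloor$. If $z$ is an integer
vector then $t(z;r)\leq\int_0^1 t(z;r^\xi)\,\mathrm{d}\xi$.
\end{lemma}

\begin{proof}
Suppose that good $j$ is bought at the prices $r$. Then $r_j\leq z_j$, and
$r_j\leq r_l+z_j-z_l$ for all $l$. As $z$ is an integer vector, the same
inequalities hold for $r^\xi$. So $j$ remains an optimal choice, and
$t(z;r^\xi)\geq r^\xi_j$. Finally, $\int_0^1r^\xi_j\,\mathrm{d}\xi=r_j$.
\end{proof}

\section{Three Independent Goods}\label{s:three}

In this section we analyze Example \ref{ex:main}.

\begin{theorema}\label{th:three}
For every $k\geq3$ there are random valuations $X\leq Y$, each with $k$
independent coordinates, such that
\[
\MonRev(X)\leq\Rev(Y)=\DRev(Y)=\frac{445}{24}<\frac{447}{24}\leq\DRev(X).
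\]
\end{theorema}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{r|l|r|r|l|r|l}
 & $y$ & $w(y)$ & $s(y)$ & flow into $y$ & $\mathrm{out}(y)$ & $\varphi(y)$\\
\hline\hline
1 & $(8,2,0)$ & 128 & 0 & 16\,[7], 64\,[10] & 0 & $(0,0,0)$\\
2 & $(8,2,6)$ & 64 & 0 & 36\,[3], 8\,[8], 32\,[10] & 0 & $(0,0,0)$\\
3 & $(8,2,22)$ & 64 & 30 & 48\,[6], 5\,[9], 32\,[12] & 54 & $(0,0,1408)$\\
4 & $(8,3,0)$ & 64 & 0 & 15\,[7], 32\,[10] & 0 & $(0,-1,0)$\\
5 & $(8,3,6)$ & 32 & 0 & 18\,[3], 9\,[8], 16\,[10] & 0 & $(0,-5,0)$\\
6 & $(8,3,22)$ & 32 & 30 & 7\,[9], 16\,[15] & 48 & $(0,-9,704)$\\
7 & $(8,18,0)$ & 64 & 26 & 32\,[16] & 31 & $(0,1152,0)$\\
8 & $(8,18,6)$ & 32 & 26 & 12\,[9], 16\,[17] & 17 & $(0,576,0)$\\
9 & $(8,18,22)$ & 32 & 48 & 16\,[18] & 48 & $(0,576,704)$\\ \hline
10 & $(24,2,0)$ & 64 & 26 & 38\,[13], 66\,[14] & 144 & $(1536,24,-396)$\\
11 & $(24,2,6)$ & 32 & 30 & 4\,[9], 4\,[12], 4\,[15] & 44 & $(832,-4,0)$\\
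12 & $(24,2,22)$ & 32 & 30 & 4\,[9] & 36 & $(832,0,704)$\\
13 & $(24,3,0)$ & 32 & 26 & 6\,[17] & 38 & $(768,6,-36)$\\
14 & $(24,3,6)$ & 16 & 26 & 6\,[9], 44\,[11] & 66 & $(480,2,0)$\\
15 & $(24,3,22)$ & 16 & 30 & 4\,[9] & 20 & $(448,-12,352)$\\
16 & $(24,18,0)$ & 32 & 26 & none & 32 & $(768,576,0)$\\
17 & $(24,18,6)$ & 16 & 26 & 6\,[9] & 22 & $(480,288,0)$\\
18 & $(24,18,22)$ & 16 & 48 & none & 16 & $(384,288,352)$\\
\end{tabular}
\caption{The valuation $Y$, with $\Prob[Y=y]=w(y)/768$; the payments $s(y)$ under
the menu (\ref{eq:menu}); and a flow. An entry $\lambda\,[j]$ stands for a flow
of $\lambda$ from the valuation in row $j$.}\label{tab:flow}
\end{table}

\begin{proof}
Let $k=3$, and take $X$ and $Y$ from Example \ref{ex:main}. For $k>3$ add goods
whose value is always $0$; this affects none of the computations.

Table \ref{tab:flow} lists the eighteen values of $Y$ and the payments under the
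menu (\ref{eq:menu}). The revenue of this menu from $Y$ is
\[
\frac{256\cdot26+176\cdot30+48\cdot48}{768}=\frac{14240}{768}=\frac{445}{24}.
\]
To pass from $Y$ to $X$, replace each $(y_1,3,y_3)$ by $(y_1,2,y_3)$. The only
payment that changes is in row 14, where it goes up from $26$ to $30$. This row
has probability $1/48$, and so $\DRev(X)\geq445/24+4/48=447/24$.

To bound $\Rev(Y)$, use the flow in the table. In every row
$\mathrm{out}(y)\leq w(y)+\mathrm{in}(y)$. The last column is computed from the
definition of $\varphi$; in row 14, for instance,
\[
\varphi(24,3,6)=16\,(24,3,6)-6\,(-16,15,16)-44\,(0,-1,0)=(480,2,0).
\]
The positive entries in the three coordinates of $\varphi$ add up to $6528$,
$3488$, and $4224$, for a total of $14240$. By Lemma \ref{l:flow},
$\Rev(Y)\leq14240/768$, and the deterministic menu (\ref{eq:menu}) attains this
bound. Lemma \ref{l:dom} gives $\MonRev(X)\leq\Rev(Y)$.
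\end{proof}

\noindent\textbf{Remarks.} \emph{(a)} Breaking ties in the seller's favor is not
essential. If all prices in (\ref{eq:menu}) are multiplied by $1-\eta$, for a
small $\eta>0$, then each choice in the table becomes the unique optimal one.

\emph{(b)} The bound on $\MonRev(X)$ uses monotonicity only at the six pairs
$(y_1,2,y_3)\leq(y_1,3,y_3)$.

\section{Simulating a Unit-Demand Buyer}\label{s:sim}

In this section we embed an arbitrary unit-demand problem in an additive problem
with one more good. Fix $n\geq1$ and $0<\pi<1$, and put
\[
N:=\{1,\dots,n\},\qquad D:=\frac{n+2}{\pi^n},\qquad c:=(1+n\pi)D.
\]
Let $Z$ be a random valuation in $[0,1]^n$. Let the random set $A\subseteq N$
contain each $i$ independently with probability $\pi$, and let $X_0$ equal $D$ or
$2D$ with probability $1/2$ each, where $Z$, $A$, and $X_0$ are independent.
Define $X=(X_0,X_1,\dots,X_n)$ by
\[
X_i:=\begin{cases}D+1,&\text{if }i\in A,\\ Z_i,&\text{if }i\in N\setminus A.\end{cases}
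\]
If the coordinates of $Z$ are independent then so are those of $X$, and raising
$Z$ raises $X$.

On its own, good $0$ yields the same revenue at the prices $D$ and
$2D$.\footnote{Hart and Nisan (2017) use two such goods to illustrate the gain
from bundling.} The seller can therefore attach one other good to it at almost no
cost. Attaching more than one would give a large discount to the buyer for whom
$A=N$.

\begin{theorema}\label{th:sim}
For every random valuation $Z$ in $[0,1]^n$, the valuation $X$ satisfies
\[
\left|\Rev(X)-c-\tfrac12\URev(Z)\right|\leq n^2\pi\quad\text{and}\quad
\left|\DRev(X)-c-\tfrac12\UDRev(Z)\right|\leq n^2\pi.
\]
\end{theorema}

\begin{proof}
(i) \emph{Lower bounds.} Let $(\tilde q,\tilde s)$ be a unit-demand mechanism,
with revenue $\tilde R\leq1$ from $Z$. Offer the additive buyer two kinds of
entries:
\begin{itemize}
\item for each $z$ in the support of $Z$, the allocation $(1,\tilde q(z))$ at the
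price $2D+\tilde s(z)$;
\item for each nonempty $S\subseteq N$, the bundle $\{0\}\cup S$ at the price
$(|S|+1)D+1$.
\end{itemize}
This menu is deterministic if $\tilde q$ is.

Suppose that $A=\emptyset$ and $X=(2D,z)$. The entry of $S$ yields at most
$(|S|-1)(1-D)\leq0$. So the entry of $z$ is optimal, and the payment is at least
$2D+\tilde s(z)$.

Suppose that $A\neq\emptyset$. The best entry of the second kind is $S=A$, which
yields $X_0-D-1+|A|\geq0$. An entry of the first kind yields at most $X_0-D+1$.
If $|A|\geq2$ then $S=A$ is thus optimal. If $|A|=1$ then the buyer buys
something, and every entry costs at least $2D$. In both cases she pays at least
$(|A|+1)D$.

Since $\E|A|=n\pi$, the revenue is at least
$c+(1-\pi)^n\tilde R/2\geq c+\tilde R/2-n\pi/2$.

(ii) \emph{Upper bounds.} Let $\mu=(q,s)$ be a mechanism for the $n+1$ goods.
Write valuations as $(x_0,y)$ with $y\in\mathbb{R}_+^n$, and put
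\[
\bar s(y):=\frac{s(D,y)+s(2D,y)}{2},\qquad
y^*:=(D+1,\dots,D+1),\qquad \kappa:=\frac{b(D,y^*)}{D}\geq0.
\]
If $y$ arises from a set $A\neq\emptyset$, then $\sum_iy_i\leq|A|D+n$. By IC,
$b(2D,y)\geq b(D,y)+Dq_0(D,y)$, and therefore
\begin{equation}\label{eq:high}
\bar s(y)\leq(|A|+1)D+n-b(D,y).
\end{equation}

Next, let $z\in[0,1]^n$. Apply IC at $(D,y^*)$ against $(D,z)$ and against
$(2D,z)$. Using IR and $y^*_i-z_i\geq D$, we get
\begin{equation}\label{eq:kappa}
\sum_{i\in N}q_i(D,z)\leq\kappa\quad\text{and}\quad
\sum_{i\in N}q_i(2D,z)\leq1+\kappa.
\end{equation}
Define
\[
\tilde q(z):=(q_i(2D,z))_{i\in N},\qquad
\tilde s(z):=\tilde q(z)\cdot z-b(2D,z)+b(2D,\mathbf 0).
\]
By IC for $\mu$, this is a mechanism on $[0,1]^n$, with payoff
$b(2D,z)-b(2D,\mathbf 0)\geq0$ and with $\tilde s\geq0$. We have
\begin{align*}
s(D,z)&\leq Dq_0(D,z)+\kappa,\\
s(2D,z)&\leq2D+\tilde s(z)-b(2D,\mathbf 0),\\
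b(2D,\mathbf 0)&\geq Dq_0(D,z)-\kappa.
\end{align*}
The first line follows from IR and (\ref{eq:kappa}), the second from the
definition of $\tilde s$, and the third from IC against $(D,z)$, IR, and
(\ref{eq:kappa}). Together they give
\begin{equation}\label{eq:low}
\bar s(z)\leq D+\tfrac12\tilde s(z)+\kappa.
\end{equation}

Let $U:=\UDRev(Z)$ if $\mu$ is deterministic, and $U:=\URev(Z)$ otherwise. We
claim that $\E[\tilde s(Z)]\leq U+n\kappa$. By (\ref{eq:kappa}), dividing
$(\tilde q,\tilde s)$ by $1+\kappa$ gives a unit-demand mechanism, and so
$\E[\tilde s(Z)]\leq(1+\kappa)\URev(Z)\leq\URev(Z)+\kappa$. Now let $\mu$ be
deterministic. If $\kappa<1$ then (\ref{eq:kappa}) shows that
$(\tilde q,\tilde s)$ is itself a deterministic unit-demand mechanism, and if
$\kappa\geq1$ then $\tilde s\leq n\leq n\kappa$. This proves the claim.

Take expectations in (\ref{eq:high}) and (\ref{eq:low}), keeping the term
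$-b(D,y)$ only for $A=N$. Since $\Prob[A\neq\emptyset]\leq n\pi$ and
$\pi^nD=n+2$,
\[
R(\mu;X)\leq c+n^2\pi+\tfrac12(U+n\kappa)+\kappa-\pi^nD\kappa
\leq c+\tfrac12U+n^2\pi.
\]
As $\UDRev(Z)\leq\URev(Z)$, both upper bounds follow.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{th:sim} gives a second proof, with no
table, that $\DRev$ is nonmonotonic for three independent goods. Let $Z_1=1$, and
let $Z_2$ be $0$ or $2$ with probability $1/2$ each. The prices $(1,2)$ earn
$3/2$ from a unit-demand buyer. Now raise $Z_1$ to $2$ with probability $1/3$,
independently of $Z_2$. By Lemma \ref{l:round} we need only consider integer
prices. If $r_1\geq2$ then the valuation $(1,0)$, which has probability $1/3$,
pays nothing. If $r_1\leq1$ then only the valuation $(1,2)$, which also has
probability $1/3$, can pay more than $1$. Either way the revenue is at most
$4/3$. Divide all values by $2$ and apply Theorem \ref{th:sim} with a small
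$\pi$.

\section{Identically Distributed Goods}\label{s:iid}

In this section we prove:

\begin{theorema}\label{th:iid}
For every $k\geq3$ there are random valuations $X\leq Y$, each with $k$ i.i.d.\
coordinates that take at most six values, such that
\[
\MonDRev(X)\leq\DRev(Y)<\DRev(X).
\]
\end{theorema}

Each good will usually have a small value, and occasionally a large one. The
large values force the seller to charge about the same for one good as for two,
and much more for three. A buyer with a large value for good $i$ alone then
behaves as a unit-demand buyer toward the other goods. The extra charge for
adding $j$ to $i$ is the same as that for adding $i$ to $j$, and so the seller is
in effect pricing the edges of a complete graph. We study that problem first.

\subsection{Pricing the Edges of a Complete Graph}

An \emph{edge pricing} $r$ assigns a price $r_{ij}=r_{ji}\in[0,4]$ to each pair
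of distinct goods. For a random vector $Z$ in $\{1,2,3\}^k$ put
\[
W(r;Z):=\sum_{i=1}^k\E\left[t\bigl((Z_j)_{j\neq i};(r_{ij})_{j\neq i}\bigr)\right],
\qquad W(Z):=\sup_rW(r;Z).
\]
By Lemma \ref{l:round}, with the same $\xi$ on all edges, the supremum is
attained in the finite set of integer edge pricings.

\begin{proposition}\label{p:edge}
For every $k\geq3$ there are $Z\leq Z'$ in $\{1,2,3\}^k$, each with i.i.d.\
coordinates, such that $W(Z')<W(Z)$, and $W(Z)$ is attained by an edge pricing
with all prices in $\{1,3\}$.
\end{proposition}

\begin{proof}
Let $Z_j=3$ with probability $\alpha:=1/(3k^2)$, and $Z_j=1$ otherwise. Let $r$
be any integer edge pricing that is optimal for $Z$. We establish three
properties of $r$.

First, the lowest price at each vertex is $1$. When all values equal $1$, a
vertex whose lowest price is $1$ collects $1$, and any other vertex collects
nothing. Payments never exceed $3$. So if some vertex had a different lowest
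price, then $W(r;Z)\leq k-1+3k(k-1)\alpha<k$, whereas the price $1$ on all edges
gives $k$.

Second, all prices are in $\{1,3\}$. Indeed, change every $2$ and every $4$ to
$3$, and consider a vertex. If one of its goods of price $1$ has value $3$, or if
all its values are $1$, then the payment is $1$ both before and after the change.
In all other cases the new payment is $3$, the largest possible. The old payment
was smaller when the only good of value $3$ is one whose price was changed. By
optimality there is no such good.

With prices in $\{1,3\}$, lowest price $1$, and values in $\{1,2,3\}$, the
payment at a vertex is $3$ on the event
\begin{equation}\label{eq:event}
\text{all goods of price $1$ have value $1$, and some good of price $3$ has value $3$,}
\end{equation}
and it is $1$ otherwise. This gives the third property: some price equals $3$.
For if all prices were $1$, raising one of them to $3$ would leave a price of $1$
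at every vertex (since $k\geq3$), and would increase $W(r;Z)$.

Let $Z^\theta$ be obtained from $Z$ by raising each coordinate that equals $1$ to
$2$, independently with probability $\theta>0$. This shrinks the event
(\ref{eq:event}) at every vertex, and strictly lowers its probability at a vertex
that has both prices. Hence $W(r;Z^\theta)<W(Z)$ for every integer $r$ that is
optimal for $Z$. For each of the finitely many other integer pricings, the same
inequality holds for small $\theta$ by continuity. Take $Z':=Z^\theta$ with
$\theta$ small.
\end{proof}

\subsection{The Construction}

Fix $k\geq3$, and fix $Z$ and $Z'$ as in Proposition \ref{p:edge}. Let
$V_1,\dots,V_k$ be i.i.d., with
\[
\Prob[V_i=1]=0.8,\qquad\Prob[V_i=5]=0.033,\qquad\Prob[V_i=6]=0.167.
\]
Let $\varepsilon>0$ be small, and put $M:=\varepsilon^{-5/2}$. Let the random set
$A\subseteq K$ contain each good independently with probability $\varepsilon$,
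where $A$, $V$, and the pair $(Z,Z')$ are independent. Define
\[
X_i:=\begin{cases}MV_i+3,&\text{if }i\in A,\\ Z_i,&\text{if }i\notin A,\end{cases}
\qquad
Y_i:=\begin{cases}MV_i+3,&\text{if }i\in A,\\ Z'_i,&\text{if }i\notin A.\end{cases}
\]
Both valuations have i.i.d.\ coordinates, and $X\leq Y$. A given set of size $j$
equals $A$ with probability $a_j:=\varepsilon^j(1-\varepsilon)^{k-j}$. Put
\[
\beta_1:=0.167(6M+3),\quad\beta_2:=2.16M,\quad\beta_3:=3.416M,\qquad
R_0:=\sum_{j=1}^3\binom kj a_j\beta_j.
\]
From here on $\varepsilon\to0$, and the constants in $O(\cdot)$ depend only on
$k$.

\begin{proposition}\label{p:lower}
For small $\varepsilon$ we have $\DRev(X)\geq R_0+0.167\,a_1W(Z)$.
\end{proposition}

\begin{proof}
Let $r$ attain $W(Z)$ with prices in $\{1,3\}$. Charge $6M+3$ for each single
good, $6M+3+r_{ij}$ for the pair $\{i,j\}$, and $7M+6$ for every larger set.

If $A=\{i\}$ and $V_i=6$, then the only nonempty sets that can yield a
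nonnegative payoff are $\{i\}$ and the pairs containing $i$. The buyer thus pays
$6M+3+t((Z_j)_{j\neq i};(r_{ij})_{j\neq i})$.

If $|A|=2$, then with probability $1-0.8^2=0.36$ some $i\in A$ has $V_i\geq5$.
The set $A$ is then worth at least $6M+6$, so the buyer buys something and pays
at least $6M$.

If $|A|=3$, then with probability $1-0.8^3=0.488$ some $i\in A$ has $V_i\geq5$.
The set $K$ is then worth more than $7M+6$. A set of one or two goods saves at
most $M+3$ relative to $K$, and omits a good that is worth at least $M+3$. So the
buyer pays $7M+6$.

Since $0.36\cdot6=2.16$ and $0.488\cdot7=3.416$, summing over $A$ gives the
bound.
\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{p:upper}
We have $\DRev(Y)\leq R_0+0.167\,a_1W(Z')+O(\varepsilon^{3/2})$.
\end{proposition}

\begin{proof}
Let $p$ be a nondecreasing menu whose revenue $R$ from $Y$ is at least $R_0$;
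other menus need not be considered. Let $\rho_A$ be the expected payment
conditional on the set $A$, so that $R=\sum_Aa_{|A|}\rho_A$. We always have
$\rho_\emptyset=O(1)$ and $\rho_A=O(M)$. Note that
\[
\varepsilon M=\varepsilon^{-3/2},\qquad\varepsilon^2M=\varepsilon^{-1/2},\qquad
\varepsilon^3M=\varepsilon^{1/2},\qquad\varepsilon^4M=\varepsilon^{3/2}.
\]
Put $C:=3k$ and $V(S):=\sum_{i\in S\cap A}V_i$. A set $S$ is worth at most
$MV(S)+C$. Hence the set $S$ that the buyer chooses satisfies
\begin{equation}\label{eq:choice}
p(S)\leq p(T)+MV(S\setminus T)+C\qquad\text{for every }T\subseteq S.
\end{equation}
In particular, $p(S)\leq MV(S)+C$ and $p(S)\leq p(S\cap A)+C$.

Steps (i)--(iii) locate the prices of the sets of one, two, and three goods, and
step (iv) evaluates the revenue.

\medskip\noindent\textbf{(i)} \emph{For every $i$ we have
$\rho_{\{i\}}\leq\beta_1+O(1)$ and $5.5M<p(\{i\})\leq6M+C$.}

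Let $A=\{i\}$ and $P:=p(\{i\})$. If $i\notin S$ then the buyer pays at most $C$.
If $i\in S$ then she pays at most $P+C$, and $P\leq MV_i+C$. Therefore (with
$\infty\cdot0=0$)
\[
\rho_{\{i\}}\leq C+P\cdot\Prob[MV_i+C\geq P].
\]
The probabilities that $V_i$ is at least $1$, $5$, and $6$ are $1$, $0.2$, and
$0.167$. So the right-hand side is at most $1.002M+O(1)=\beta_1+O(1)$, and it is
at most $M+O(1)$ if $P$ lies outside the stated range. If that happened for some
$i$, we would get the contradiction
\[
R-R_0\leq-0.002\,a_1M+O(1+\varepsilon^2M)<0.
\]

It follows that every nonempty set costs more than $5.5M$, so that \emph{no
nonempty set $S$ with $V(S)\leq5$ is ever bought}. In particular,
$\rho_\emptyset=0$.

\medskip\noindent\textbf{(ii)} \emph{For every $A$ of size $2$ we have
$\rho_A\leq\beta_2+O(1)$ and $p(A)\leq6M+C$.}

Up to order, the pair $(V_i)_{i\in A}$ is $(1,1)$ with probability $0.64$,
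$(1,5)$ with probability $0.0528$, and $(1,6)$ with probability $0.2672$. With
the remaining probability $0.04$ both entries are at least $5$. The pair $(1,1)$
pays nothing, and nobody pays more than $p(A)+C$. There are three cases.
\begin{itemize}
\item If $p(A)\leq6M+C$, then $\rho_A\leq0.36\cdot6M+O(1)=\beta_2+O(1)$.
\item If $6M+C<p(A)\leq7M+C$, then $(1,5)$ does not buy both goods of $A$, and so
pays nothing. Thus $\rho_A\leq0.3072\cdot7M+O(1)=2.1504M+O(1)$.
\item If $p(A)>7M+C$, then in addition $(1,6)$ does not buy both goods of $A$,
and so pays at most $6M+C$. Thus
$\rho_A\leq(0.2672\cdot6+0.04\cdot12)M+O(1)=2.0832M+O(1)$.
\end{itemize}
This proves the bound on $\rho_A$. If one of the last two cases occurred for some
$A$, then, using (i), we would get
\[
R-R_0\leq-0.0096\,a_2M+O(\varepsilon+\varepsilon^3M)<0.
\]

\medskip\noindent\textbf{(iii)} \emph{For every $A$ of size $3$ we have
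$\rho_A\leq\beta_3+O(1)$ and $p(A)>6.5M$.}

The triple $(1,1,1)$ pays nothing, and so
\begin{equation}\label{eq:triple}
\rho_A\leq0.488\,(p(A)+C).
\end{equation}
This is at most $\beta_3+O(1)$ if $p(A)\leq7M+2C$. Suppose that $p(A)>7M+2C$. A
buyer with $V_l=1$ for some $l\in A$ does not choose a set $S\supseteq A$, since
(\ref{eq:choice}) with $T=A\setminus\{l\}$, together with (ii), would give
$p(S)\leq7M+2C$. So $|S\cap A|\leq2$, and by (ii) she pays at most $6M+2C$. All
three entries are at least $5$ with probability $0.008$, and hence
\[
\rho_A\leq(0.48\cdot6+0.008\cdot18)M+O(1)=3.024M+O(1).
\]
This proves the bound on $\rho_A$. If $p(A)\leq6.5M$ for some $A$, then
(\ref{eq:triple}) gives $\rho_A\leq3.172M+O(1)$, and, using (i) and (ii), we
would get
\[
R-R_0\leq-0.244\,a_3M+O(\varepsilon+\varepsilon^4M)<0.
\]

\medskip\noindent\textbf{(iv)} \emph{We have
$\sum_i\rho_{\{i\}}\leq k\beta_1+0.167\,W(Z')$.}

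Put $d_{ij}:=p(\{i,j\})-(6M+3)$, and define an edge pricing by
$r_{ij}:=\min\{\max\{d_{ij},0\},4\}$. Let $A=\{i\}$. By (i) and (iii), the buyer
pays only if $V_i=6$, and she then chooses among $\emptyset$, $\{i\}$, and the
pairs containing $i$. We claim that her payment is at most
\[
6M+3+t\bigl((Z'_j)_{j\neq i};(r_{ij})_{j\neq i}\bigr).
\]
By IR, she pays more than $6M+3$ only if she buys a pair $\{i,j\}$ with
$0<d_{ij}\leq Z'_j\leq3$. In that case $r_{ij}=d_{ij}$, and for every $l\neq i$,
\[
Z'_j-r_{ij}\geq\max\{0,\,Z'_l-d_{il}\}\geq Z'_l-r_{il}.
\]
So $j$ is an optimal unit-demand choice at the prices $(r_{il})_{l\neq i}$, which
proves the claim. Taking expectations and summing over $i$ gives (iv), because
$W(r;Z')\leq W(Z')$.

\medskip
Adding up the bounds on $\rho_A$ in (ii), (iii), and (iv), we obtain
\[
R\leq R_0+0.167\,a_1W(Z')+O(\varepsilon^2+\varepsilon^4M),
\]
and the last term is $O(\varepsilon^{3/2})$.
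\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iid}]
By Propositions \ref{p:lower} and \ref{p:upper},
\[
\DRev(X)-\DRev(Y)\geq
0.167\,\varepsilon(1-\varepsilon)^{k-1}\bigl(W(Z)-W(Z')\bigr)-O(\varepsilon^{3/2}).
\]
The difference $W(Z)-W(Z')$ is positive and does not depend on $\varepsilon$, so
the right-hand side is positive for small $\varepsilon$. Lemma \ref{l:dom} gives
$\MonDRev(X)\leq\DRev(Y)$.
\end{proof}

\noindent\textbf{Remark.} Symmetric deterministic menus, with ties broken in the
seller's favor, are monotonic (Hart and Reny 2015, Proposition 5). Theorem
\ref{th:iid} therefore implies that for every $k\geq3$ they may fail to attain
$\DRev$ for $k$ i.i.d.\ goods. For $k=3$ this was shown by Babaioff, Nisan, and
Rubinstein (2018).

\section{Open Problems}\label{s:open}

Our results determine when the deterministic revenue can drop, but not by how
much.

\begin{enumerate}
\item What is the supremum of $\DRev(X)/\DRev(Y)$, or of $\Rev(X)/\Rev(Y)$, over
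independent goods with $X\leq Y$? Each is at least $447/445$ by Theorem
\ref{th:three}. Each is at most the worst-case ratio between $\Rev$ and the
better of separate and bundled selling, which is a constant.

\item For i.i.d.\ goods the relative drop in Theorem \ref{th:iid} is extremely
small. Is there a constant $\gamma>1$ such that $\DRev$ can drop by a factor of
$\gamma$ for arbitrarily many i.i.d.\ goods?

\item Our distributions are discrete. Is $\DRev$ monotonic for independent goods
whose densities have nondecreasing hazard rates?
\end{enumerate}

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\leftmargin 1.8em \itemindent -1.8em \itemsep 2pt}

\item Babaioff, M., N. Immorlica, B. Lucier, and S. M. Weinberg (2014), ``A
Simple and Approximately Optimal Mechanism for an Additive Buyer,''
\emph{FOCS 2014}, 21--30.

\item Babaioff, M., N. Nisan, and A. Rubinstein (2018), ``Optimal Deterministic
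Mechanisms for an Additive Buyer,'' \emph{EC 2018}; arXiv 1804.06867.

\item Ben Moshe, R., S. Hart, and N. Nisan (2022), ``Monotonic Mechanisms for
Selling Multiple Goods,'' arXiv 2210.17150.

\item Bikhchandani, S. and D. Mishra (2022), ``Rank-Preserving Multidimensional
Mechanisms: An Equivalence between Identical-Object and Heterogeneous-Object
Models,'' arXiv 2209.10137.

\item Cai, Y., N. R. Devanur, and S. M. Weinberg (2016), ``A Duality Based
Unified Approach to Bayesian Mechanism Design,'' \emph{STOC 2016}.

\item Chen, X., I. Diakonikolas, D. Paparas, X. Sun, and M. Yannakakis (2014),
``The Complexity of Optimal Multidimensional Pricing,'' \emph{SODA 2014}.

\item Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017), ``Strong Duality for a
Multiple-Good Monopolist,'' \emph{Econometrica} 85, 735--767.

\item Hart, S. and N. Nisan (2017), ``Approximate Revenue Maximization with
Multiple Items,'' \emph{Journal of Economic Theory} 172, 313--347.

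\item Hart, S. and P. J. Reny (2015), ``Maximal Revenue with Multiple Goods:
Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics} 10,
893--922.

\item Huang, Y. (2026), ``A Bulow--Klemperer Theorem for Bundling and Improved
Approximation Bounds for Simple Auctions,'' arXiv 2610.24973.

\item Manelli, A. M. and D. R. Vincent (2007), ``Multidimensional Mechanism
Design: Revenue Maximization and the Multiple-Good Monopoly,'' \emph{Journal of
Economic Theory} 137, 153--185.

\item Myerson, R. B. (1981), ``Optimal Auction Design,'' \emph{Mathematics of
Operations Research} 6, 58--73.

\item Rubinstein, A. and S. M. Weinberg (2015), ``Simple Mechanisms for a
Subadditive Buyer and Applications to Revenue Monotonicity,'' \emph{EC 2015};
arXiv 1501.07637.

\item Thanassoulis, J. (2004), ``Haggling over Substitutes,'' \emph{Journal of
Economic Theory} 117, 217--245.

\end{list}

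\end{document}
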